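\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathcal H}
\newcommand{\AAA}{\mathcal A}

\begin{document}

\title{Locating Pollicott-Ruelle resonances without spurious eigenvalues:\\
Convergence of the Pad\'e-Lanczos scheme for random signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pad\'e approximants, the memory function recursion and filter diagonalization are equivalent ways of extracting Pollicott-Ruelle resonances from one correlation function. We prove that this scheme, used without regularization, converges for Gaussian signals. For every analytic expanding circle map and a random smooth observable, the probability of a spurious eigenvalue outside any fixed neighborhood of zero tends to zero with the order. The true resonances are found with superexponential accuracy. The same holds for arbitrary analytic observables of analytic Anosov maps after an arbitrarily small random perturbation of the data. Under a separation condition the convergence is almost sure. In contrast, for a residual set of smooth observables of a circle map the computed eigenvalues accumulate everywhere.
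\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

Probability densities in a chaotic system evolve under the Frobenius-Perron (FP) operator $U$. When the dynamics is uniformly hyperbolic, their relaxation is governed by a discrete set of generalized eigenvalues of $U$, the Pollicott-Ruelle (PR) resonances \cite{pr,gaspard}. The reciprocals of these numbers are the poles of the generating function
\begin{equation}
R(z)=\sum_{n\ge0}C(n)z^n,\qquad C(n)=\int g\,U^nf\,d\mu ,
\label{R}
\end{equation}
where $f$ and $g$ are observables and $\mu$ is the natural invariant measure.

One family of numerical methods represents $U$ in a growing basis of functions. For analytic expanding maps this approach now has convergence proofs \cite{edmd} and rigorous enclosures \cite{bnt}. It needs either the map itself or the correlations of an increasing number of observables.

A second family needs only the scalar sequence $C(n)$. It goes back to Isola, to Baladi, Eckmann and Ruelle, and to Blum and Agam \cite{early}. Florido, Mart\'{\i}n-Gonz\'alez and Gomez Llorente \cite{fmg} showed that Pad\'e approximation, the memory function (Lanczos) recursion, filter diagonalization and interpolation by exponentials reduce to one $p\times p$ eigenvalue problem. That problem is exact for a sum of $p$ exponentials. For other signals they chose $p$ by empirical criteria and left the limit $p\to\infty$ open.

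The obstacle is well known. By the Nuttall-Pommerenke theorem \cite{np}, every pole of a meromorphic $R$ is eventually found. But the approximants may have further, spurious poles, and these can make them diverge at every $z\neq0$ even when $R$ is entire \cite{wallin}. Theorems that exclude spurious poles along the whole diagonal sequence rest on positivity or on very regular coefficients \cite{bgm,lub85}, which correlation functions lack. The general criterion of Ref.~\cite{lub18} gives a subsequence. Regularization by singular values does not always remove such poles \cite{robust}. Work on random series has dealt with the clustering of poles and zeros for series with a natural boundary \cite{dv}.

Here we show that spurious poles are improbable, although they are topologically generic. To our knowledge this is the first theorem that excludes them for the unregularized scheme in a general class of chaotic maps. The mechanism is that a spurious pole must be very sensitive to the data, and a root of a random polynomial is seldom very sensitive. The second principle is familiar from Gaussian perturbations of nonnormal matrices \cite{banks}. Most of the work goes into the first.

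Section \ref{sec2} sets up the scheme and states the convergence theorem. Section \ref{sec3} studies the sensitivity of a spurious pole. Section \ref{sec4} locates the remaining poles, which completes the proof and gives the error. Chaotic maps are treated in Section \ref{sec5}, and Section \ref{sec6} summarizes the results and their limits.

\section{The scheme for a Gaussian signal}
\label{sec2}

At order $p$ one forms the matrices $\mathbf S_{ij}=C(i+j)$ and $\mathbf U_{ij}=C(i+j+1)$, $0\le i,j<p$, and solves $\mathbf U\mathbf v=\lambda\mathbf S\mathbf v$. The nonzero eigenvalues are the reciprocals of the zeros $\zeta$ of
\begin{equation}
q(z)=\det(\mathbf S-z\mathbf U).
\end{equation}
If $\det\mathbf S\ne0$, there is a polynomial $P$ of degree less than $p$ with $qR-P=O(z^{2p})$, and $R^{(p)}=P/q$ is the $[p-1,p]$ Pad\'e approximant \cite{fmg,bgm}.

Let $\HH$ be a separable infinite-dimensional Hilbert space of power series $y=\sum y_nz^n$, in which each $y_n$ depends continuously on $y$. Its \emph{Gaussian signal} is $R=\sum_k\xi_ke_k$. Here $(e_k)$ is an orthonormal basis, and the $\xi_k$ are independent complex variables with density $\pi^{-1}e^{-|\xi|^2}$. The law of $R$ does not depend on the basis. One time step acts on series as the shift $\tau y=(y-y_0)/z$.

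The letters $K$ and $c$ denote positive constants that may change from line to line. In almost sure statements they may depend on the sample.

Our first hypothesis says that shifted signals are nearly rational.

\medskip\noindent
(H1) The shift is bounded on $\HH$. There are subspaces $V_1\subset V_2\subset\cdots$, with orthogonal projectors $\Pi_n$, such that $\|(1-\Pi_n)\tau\|=O(n^{-M})$ for every $M$. The elements of $V_n$ are rational functions with a common denominator. Their numerators and denominator have degree at most $Kn$, and their poles lie in $|z|\le e^{Kn}$.

\medskip
The second concerns polynomial parts, which correspond to the eigenvalue zero. For $1<a<2$ and $\kappa>0$ put
\begin{equation}
\Phi(r)=\sup_{t\ge0}\,(t\log r-\kappa t^a),
\end{equation}
which for $r\geq1$ is a constant multiple of $(\log r)^{a/(a-1)}$.

\medskip\noindent
(H2) The monomials belong to $\HH$, and $\log\|z^n\|\le(1+o(1))\kappa n^a$. There is an entire function $D$ with $D(0)=1$ such that $Dy$ is entire for all $y\in\HH$. Uniformly for $\|y\|\le1$ and $|z|=r\to\infty$,
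\begin{equation}
\log|D(z)|\le o(\Phi(r)),\qquad \log|D(z)y(z)|\le(1+o(1))\Phi(r).
\label{growth}
\end{equation}

\noindent
It can be replaced by the absence of polynomial parts.

\medskip\noindent
(H2$'$) The elements of every $V_n$ vanish at infinity.

\medskip
We record three consequences of (H1). First, $\dim V_n=O(n)$, so the Hilbert-Schmidt norm of $(1-\Pi_n)\tau$ is also $O(n^{-M})$ for every $M$. By the Borel-Cantelli lemma, almost surely
\begin{equation}
\tau R\in\HH,\qquad\|(1-\Pi_n)\tau R\|=O(n^{-M})\quad\text{for every }M.
\label{tail}
\end{equation}

Second, $\tau$ is compact and $y(w)$ is the constant term of $(1-w\tau)^{-1}y$. Hence $R$ and all $y\in\HH$ are meromorphic in the plane. Their poles lie among the reciprocals $s$ of the nonzero eigenvalues of $\tau$, whose eigenvectors are $(s-z)^{-1}$. Let $m_s$ be the largest order of a pole at $s$ among elements of $\HH$. The corresponding Laurent coefficient of $R$ is a nondegenerate Gaussian variable. So $R$ almost surely has a pole of order exactly $m_s$ at every such $s$.

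Third, the vector $(C(0),\dots,C(2p-1))$ has a density. Otherwise a linear relation among the first $2p$ coefficients would hold throughout $\HH$. By shift invariance it would be a recurrence, and $\HH$ would have finite dimension. Therefore $q$ almost surely has $p$ simple nonzero zeros, none of which is a pole of $R$.

Fix $\rho>0$ such that no pole lies on $|z|=\rho$. We call the order $p$ \emph{clean} if $q$ has exactly $\sum_{|s|<\rho}m_s$ zeros in $|z|<\rho$. We say that the $m_s$ zeros nearest to $s$ are \emph{attached} to $s$.

For any function meromorphic in the plane and analytic at $0$, the $R^{(p)}$ converge in capacity on compact sets. As a consequence, each neighborhood of a pole of order $m$ contains at least $m$ zeros of $q$ for large $p$ \cite{np}. Thus the zeros attached to $s$ tend to $s$. What has to be shown is that there are no others.

\medskip\noindent
\textbf{Theorem.} \emph{Assume (H1), and either (H2) or (H2$'$).}

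(i) \emph{The probability that $p$ is clean tends to $1$ as $p\to\infty$.}

(ii) \emph{Under (H2), almost surely, as $p\to\infty$ through clean orders, each zero attached to a pole $s$ in $|z|<\rho$ satisfies}
\begin{equation}
|\zeta-s|^{m_s}\le\exp[-(a+1-o(1))\kappa p^a].
\label{rate}
\end{equation}
\emph{The same bound holds for $|R-R^{(p)}|$ on compact subsets of $|z|<\rho$ that contain no pole of $R$.}

(iii) \emph{Under (H2), suppose that at every zero $s$ of $D$ both $|D'(s)|$ and the standard deviation of the residue of $R$ are at least $c\exp[-\log^\beta(2+|s|)]$, for some fixed $\beta\ge1$. Then almost surely all large orders are clean.}

\medskip
The conclusions also hold for $y+\varepsilon R$, with any $y\in\HH$ and $\varepsilon>0$. Indeed, its law is equivalent to that of $\varepsilon R$ by the Cameron-Martin theorem.

\section{Sensitivity of a spurious resonance}
\label{sec3}

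We begin by computing how a zero of $q$ moves with the data. Let $\ell_y$ be the linear functional on polynomials defined by $\ell_y(\lambda^n)=y_n$, and let $\ell=\ell_R$. The Pad\'e condition says that $q^*(\lambda)=\lambda^pq(1/\lambda)$ satisfies
\begin{equation}
\ell(q^*v)=0\qquad\text{whenever }\deg v<p.
\label{orth}
\end{equation}
Choose a zero $\zeta$ and write $q^*=(1-\zeta\lambda)Q$. By Eq.~(\ref{orth}), the coefficient vector $\mathbf v$ of $Q$ is a null vector of the symmetric matrix $\mathbf S-\zeta\mathbf U$. Since $\zeta$ is simple, the adjugate of this matrix is a nonzero multiple of $\mathbf v\mathbf v^\top$. Differentiating the determinant, we find that $\ell(\lambda Q^2)\neq0$ and that, under $R\mapsto R+ty$,
\begin{equation}
\frac{d\zeta}{dt}\Big|_{t=0}=u_\zeta(y):=\ell_y(\Omega),\qquad
\Omega(\lambda)=\frac{(1-\zeta\lambda)Q(\lambda)^2}{\ell(\lambda Q^2)} .
\label{u}
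\end{equation}

This velocity is bounded on average. Let $y$ be a unit vector such that the determinant $q(z,t)$ built from $R+ty$ always has degree at most $k$ in $t$. Write $R=R'+ty$, where $t$ is a standard complex Gaussian variable independent of $R'$. For almost every $R'$, the change of variables from $t$ to $\zeta$ gives
\[
\int_{\mathbb C}\sum_{|\zeta(t)|<\rho}|\zeta'(t)|^2\,d^2t
=\int_{|z|<\rho}\#\{t:q(z,t)=0\}\,d^2z\le k\pi\rho^2 .
\]
The density of $t$ is at most $1/\pi$, so
\begin{equation}
\mathbb E\sum_{|\zeta|<\rho}|u_\zeta(y)|^2\le k\rho^2 .
\label{area}
\end{equation}

The shifts of $y\in V_n$ span a space of dimension $O(n)$. The pencil built from $y$ therefore has rank $O(n)$, and we can take $k=O(n)$ \emph{for all $p$}. Summing Eq.~(\ref{area}) over orthonormal bases of the $V_n$ yields
\begin{equation}
\sup_p\mathbb E X_p^2<\infty,\qquad
X_p^2:=\sum_{|\zeta|<\rho}\sum_{n\ge1}n^{-4}\|u_\zeta\Pi_n\|^2 .
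\label{X}
\end{equation}
For an arbitrary unit vector we can take $k=p$. Since $u_\zeta$ involves only $2p$ coefficients, this gives $\mathbb E\sum_{|\zeta|<\rho}\|u_\zeta\|^2\le2p^2\rho^2$. Hence almost surely, for large $p$ and all $|\zeta|<\rho$,
\begin{equation}
\|u_\zeta\|\le p^2,\qquad X_p\le2p^2 .
\label{crude}
\end{equation}

Next we find directions in which a spurious zero must move. For $w$ not a pole let
\[
Y_w(z)=\frac{R(z)-R(w)}{z-w}=(1-w\tau)^{-1}\tau R\in\HH,\qquad \Gamma(w)=u_\zeta(Y_w).
\]
The $n$th coefficient of $Y_w$ is $w^{-n-1}[R(w)-\sum_{j\le n}C(j)w^j]$. With $A(\lambda)=\lambda\Omega(\lambda)$ we thus have
\begin{equation}
\Gamma(w)=A(1/w)R(w)+\ell\!\left(\frac{A(\lambda)-A(1/w)}{1-w\lambda}\right),
\qquad A(1/w)=u_\zeta\!\left(\frac1{w-z}\right).
\label{Gamma}
\end{equation}
The value $A(1/w)$ vanishes at every zero of $q$. Equation (\ref{u}) then gives $\Gamma(\zeta)=1$. At any other zero $\zeta'$, the polynomial $A/(1-\zeta'\lambda)$ is $q^*$ times a polynomial of degree $p-1$, so $\Gamma(\zeta')=0$.

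Let $p$ be a large order that is not clean. Then some zero $\zeta$ in $|z|<\rho$ is attached to none of the poles in that disk. Fix it and write $u=u_\zeta$. The function
\[
\Gamma(w)\prod_{|s|<\rho}\ \prod_{\zeta'\text{ attached to }s}\frac{w-s}{w-\zeta'}
\]
is holomorphic in $|w|\le\rho$. Each factor of the product tends to $1$ on the boundary. At $w=\zeta$ each has modulus at least $1/2$, because $|\zeta'-s|\le|\zeta-s|$. By the maximum principle,
\begin{equation}
\max_{|w|=\rho}|\Gamma(w)|\ge c.
\label{lower}
\end{equation}

For an upper bound, note that $Y_w=\tau R+w\tau Y_w$. By (H1) and Eq.~(\ref{tail}), $\|(1-\Pi_j)Y_w\|$ decreases faster than any power of $j$, uniformly on compact sets without poles. Expand $Y_w=\Pi_nY_w+\sum_{j>n}(\Pi_j-\Pi_{j-1})Y_w$ and use $\|u\Pi_j\|\le j^2X_p$. On such sets, for every $M$,
\begin{equation}
|\Gamma(w)|\le K\left(\|u\Pi_n\|+n^{-M}X_p\right),
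\label{upper}
\end{equation}
with $K$ independent of $n$ and $p$.

Suppose now that $X_p\le L$ along an infinite sequence of orders that are not clean. Fix any pole $s$ in the plane. By Eq.~(\ref{upper}) with $n=1$, $\Gamma$ stays bounded on a small circle around $s$. The zeros $\zeta'$ attached to $s$ eventually differ from $\zeta$, so $\Gamma(w)\prod_{\zeta'}(w-s)/(w-\zeta')$ is holomorphic inside this circle. The product tends to $1$ on the circle. Therefore the principal part of $\Gamma$ at $s$ tends to zero.

The second term of $\Gamma$ in Eq.~(\ref{Gamma}) is holomorphic at $s$, and $R$ has a pole of exact order $m_s$. So the first $m_s$ Taylor coefficients of $A(1/w)$ at $s$ tend to zero, that is,
\begin{equation}
u\big((s-z)^{-j}\big)\to0,\qquad 1\le j\le m_s .
\label{poles}
\end{equation}
Under (H2) we show in the next section that, almost surely, also
\begin{equation}
u(z^j)\to0\qquad\text{for every }j.
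\label{monomials}
\end{equation}

Under either hypothesis, partial fractions now give $\|u\Pi_n\|\to0$ for each fixed $n$. Letting first $p$ and then $n$ tend to infinity in Eq.~(\ref{upper}) contradicts Eq.~(\ref{lower}). Hence, almost surely, only finitely many orders with $X_p\le L$ fail to be clean. By Eq.~(\ref{X}),
\[
\limsup_{p\to\infty}\ \mathrm{Prob}(p\text{ is not clean})\le K/L^2 .
\]
As $L$ is arbitrary, part (i) follows once Eq.~(\ref{monomials}) is established.

\section{Escape of the zeros and error bounds}
\label{sec4}

Throughout this section we assume (H2). We write $F\lesssim G$ for $F\le Ge^{o(p^a)}$, and $\|v\|_r=\sum|v_n|r^n$. The geometric mean of $|v|$ on $|z|=r$ is multiplicative. It lies between $|v(0)|$ and $\|v\|_r$, and for a polynomial it is at least $2^{-\deg v}\|v\|_r$. Thus, for polynomials of degree $O(p)$,
\begin{equation}
\|v\|_r\|v'\|_r\lesssim\|vv'\|_r,\qquad \|vD\|_r\ge2^{-\deg v}\|v\|_r .
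\label{mahler}
\end{equation}

Let $E=DR$. By Eq.~(\ref{growth}) and Cauchy's inequality, $E_n$ has standard deviation at most $\exp[-(\kappa-o(1))n^a]$. Almost surely $|E_n|$ obeys a bound of the same form. For fixed $\nu>0$ define
\[
r_\nu=\exp[a\kappa(\nu p)^{a-1}],\qquad M_\nu=e^{\Phi(r_\nu)}=\exp[(a-1)\kappa(\nu p)^a].
\]
Then $\|E\|_{r_\nu}\lesssim M_\nu$ and $\|D\|_{r_\nu}\lesssim1$.

As in the usual proofs of convergence in capacity, we estimate $W=qE-PD=O(z^{2p})$. The series $PD$ and $qE$ agree below degree $2p$, so
\[
2^{-p}\|P\|_r\le\|PD\|_r\le\|q\|_r\|E\|_r+\|P\|_r\sum_{n>p}|D_n|r^n .
\]
For $r\le r_1$ the last sum is at most $(r_1/r_2)^p\|D\|_{r_2}\lesssim e^{-cp^a}$. Consequently, for $r\le r_1$,
\begin{equation}
\|P\|_r\lesssim\|q\|_r\|E\|_r,\qquad
\|W\|_r\le(r/r_1)^{2p}\|W\|_{r_1}\lesssim(r/r_1)^{2p}M_1\|q\|_{r_1}.
\label{W}
\end{equation}

\medskip\noindent
\textbf{Lemma 1.} \emph{Almost surely, for every $\nu_0<1$, only $o(p)$ zeros of $q$ lie in $|z|\le r_{\nu_0}$.}

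\medskip
\emph{Proof.} Fix rational numbers $0<\eta<1$ and $\max(\nu_0,1-\eta/4)<\nu<1$. Set
\[
r=r_\nu,\qquad j=\lceil\eta p\rceil,\qquad k=\lfloor\eta p/4\rfloor,\qquad m=p-j+k,\qquad n=\lceil\nu p\rceil .
\]
Consider the $m\times m$ matrix $\mathbf T$ with entries $E_{i-l}r^{i-l}$, where $n\le i<n+m$ and $0\le l<m$. Its norm is $\lesssim M_\nu$.

Write $R=R'+tz^n/\|z^n\|$, with $t$ standard Gaussian and independent of $R'$. The second term contributes $tr^n/\|z^n\|$ times a triangular matrix with unit diagonal. Hence $\det\mathbf T=(r^n/\|z^n\|)^m\prod_{i=1}^m(t-t_i)$, with $t_i$ independent of $t$. The probability that some $|t-t_i|<p^{-2}$ is at most $p^{-3}$. Also $M_\nu\lesssim r^n/\|z^n\|$ by (H2). So almost surely
\begin{equation}
|\det\mathbf T|\ge M_\nu^m\,e^{-o(p^{a+1})}.
\label{det}
\end{equation}

Suppose that $j$ zeros of $q$ lie in $|z|\le r_{\nu_0}$. Write $q=q_1q_2$, where $q_1$ is monic and has these zeros. Then
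\begin{equation}
q_2E=W/q_1+PD/q_1 .
\label{split}
\end{equation}
For large $p$ we have $|q_1(z)|\ge(|z|/2)^j$ when $|z|\ge r$, and $\|q\|_r\lesssim r^j\|q_2\|_r$. We also have $\|q\|_{r_1}\le(r_1/r)^p\|q\|_r$ and
\[
(r/r_1)^pM_1/M_\nu=\exp\{-\kappa p^a[1-a\nu^{a-1}+(a-1)\nu^a]\}.
\]
The bracket is positive for $\nu<1$. By Eq.~(\ref{W}), the first term of Eq.~(\ref{split}) is therefore $\lesssim e^{-cp^a}M_\nu\|q_2\|_r$ on $|z|=r$. The second term is holomorphic for $|z|\ge r$, and on $|z|=r_1$ it is $\lesssim(r_1/r)^{p-j}M_\nu\|q_2\|_r$. Computing their Laurent coefficients on these two circles gives
\[
|(q_2E)_i|\,r^i\lesssim e^{-cp^a}M_\nu\|q_2\|_r\qquad\text{for all }i\ge(1-\eta/2)p .
\]

Now apply $\mathbf T$ to the coefficient vector of $(vq_2)(rz)$, where $\deg v<k$. The result lists the numbers $(vq_2E)_ir^i$ for $n\le i<n+m$. Since $n-k\ge(1-\eta/2)p$, they are $\lesssim e^{-cp^a}M_\nu\|vq_2\|_r$, by Eq.~(\ref{mahler}). So $\mathbf T$ has $k$ singular values $\lesssim e^{-cp^a}M_\nu$. This contradicts Eq.~(\ref{det}) for large $p$. $\square$

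\medskip
We can now prove Eq.~(\ref{monomials}). The coefficients of $\Omega$ are $u(z^n)$, $n<2p$. By Eq.~(\ref{crude}) and (H2),
\begin{equation}
|u(z^n)|\lesssim e^{\kappa n^a}.
\label{coef}
\end{equation}
Hence $|\Omega|\lesssim1$ on the circle of radius $\lambda_0=\exp[-\kappa(2p)^{a-1}]$. Since $a>2^{a-1}$ for $1<a<2$, we may choose $\nu<1$ with $a\nu^{a-1}>2^{a-1}$. By Lemma 1, $\Omega$ has $2p-o(p)$ zeros in $|\lambda|\le1/r_\nu$. On that small disk, their Blaschke factors for the disk $|\lambda|<\lambda_0$ are each bounded by $2/(\lambda_0r_\nu)$. Thus
\[
|\Omega(\lambda)|\lesssim\exp[-2\kappa(a\nu^{a-1}-2^{a-1})p^a]\qquad\text{for }|\lambda|\le1/r_\nu .
\]
Cauchy's inequality gives, for some $c'>0$,
\begin{equation}
|u(z^n)|\lesssim e^{-cp^a}\qquad\text{for all }n\le c'p .
\label{low}
\end{equation}
This proves Eq.~(\ref{monomials}) and completes part (i).

For part (ii), factor $q$ into linear terms. Lemma 1, with $\nu_0$ arbitrarily close to $1$, and Eq.~(\ref{mahler}) show that $\|q\|_{r_1}\lesssim\|q\|_1$. Normalize $q$, $P$ and $W$ so that $\|q\|_1=1$. Then Eq.~(\ref{W}) becomes
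\begin{equation}
|W(z)|\lesssim|z|^{2p}\epsilon_p\quad(|z|\le r_1),\qquad \epsilon_p=r_1^{-2p}M_1=e^{-(a+1)\kappa p^a}.
\label{Wsmall}
\end{equation}
Along clean orders, the zeros of $q$ stay away from any compact subset of $|z|<\rho$ without poles, so $|q|\ge c^p$ there. Hence $|R-R^{(p)}|=|W/(qD)|\lesssim\epsilon_p$. Near a zero of $D$ that is not a pole, this bound follows from the maximum principle.

Let $\omega$ be the monic polynomial whose zeros are those attached to $s$. Since $\omega R^{(p)}$ is holomorphic near $s$, the principal part of $\omega R$ at $s$ is $\lesssim\epsilon_p$. So are the coefficients of $\omega-(z-s)^{m_s}$, and Eq.~(\ref{rate}) follows.

For part (iii), note that $D$ has $O(\Phi(r))$ zeros in $|z|\le r$, by Jensen's formula. The Borel-Cantelli lemma then gives $|E(s)|\ge c\exp[-3\log^\beta(2+|s|)]$ at all of them. Let $\beta'=\max(\beta,a/(a-1))$ and $n=\lfloor p^\gamma\rfloor$, with $0<\gamma<\min(a-1,a/\beta')$. By Eq.~(\ref{Wsmall}),
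\[
|q(s)|=|W(s)/E(s)|\lesssim\epsilon_p\qquad\text{uniformly for poles with }|s|\le e^{Kn}.
\]

Suppose that $p$ is not clean, and take $\zeta$ as in Section \ref{sec3}. If $|s|<\rho$, another zero of $q$ is at least as close to $s$ as $\zeta$ is, so $|q(s)|\lesssim|s-\zeta|^2$. If $|s|>\rho$ the same bound holds, because $|s-\zeta|\ge c$. Now $z^{2p-1}\Omega(1/z)$ is a constant multiple of $q(z)^2/(z-\zeta)$. By Eqs.~(\ref{mahler}) and (\ref{coef}), the constant is $\lesssim e^{\kappa(2p)^a}$. Since $3(a+1)/2>2^a$ for $1<a<2$,
\[
\big|u\big((s-z)^{-1}\big)\big|=|\Omega(1/s)/s|\lesssim e^{\kappa(2p)^a}\epsilon_p^{3/2}\le e^{-cp^a}.
\]

A unit vector $y\in V_n$ has simple poles, with residues $(Dy)(s)/D'(s)$ bounded by $\exp(Kn^{\beta'})\lesssim1$. The coefficients of its polynomial part obey the same bound, because $|y_j|\le K^{j+1}$ and $|s|\ge1/\|\tau\|$. With Eq.~(\ref{low}) we get $\|u\Pi_n\|\lesssim e^{-cp^a}$. By Eq.~(\ref{crude}), the right side of Eq.~(\ref{upper}) tends to zero if $M>2/\gamma$. This contradicts Eq.~(\ref{lower}) for large $p$, and the theorem is proved.

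\section{Application to chaotic maps}
\label{sec5}

Fix a bounded observable $g$ that is not almost everywhere constant, and write $R_f$ for the series (\ref{R}). Let $H$ be a Hilbert space of observables with orthonormal basis $(h_k)$, and let $f=\sum\xi_kh_k$. Then $R_f$ is the Gaussian signal of $\HH=\{R_h:h\in H\}$ with the quotient norm, and $\tau R_h=R_{Uh}$.

\subsection{The Bernoulli map}

For $x\mapsto2x\pmod1$ we have $Uh(x)=\frac12[h(x/2)+h((x+1)/2)]$. Take the random analytic observable $f=\sum_{k\geq0}\xi_k(x/2)^k$, so that $H$ is the Hardy space of $|x|<2$. For a unit vector $h$, the function $Uh$ is bounded on $|x|<5/2$. It is thus within $K(4/5)^n$ of a polynomial of degree $n$. The Bernoulli polynomials satisfy $UB_j=2^{-j}B_j$ \cite{gaspard}, so the spaces $V_n=\mathrm{span}\{R_{B_j}:j\le n\}$ satisfy (H1) and (H2$'$).

To see that $\HH$ has infinite dimension, use
\[
\sum_j\frac{t^j}{j!}\int_0^1 gB_j\,dx=\frac t{e^t-1}\int_0^1 ge^{tx}dx .
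\]
If the left side were a polynomial, the Riemann-Lebesgue lemma would force it to be constant, and then $g$ would be constant. Part (i) therefore applies. In probability, the nonzero limits of the computed eigenvalues are exactly the numbers $2^{-j}$ with $\int gB_j\,dx\ne0$.

\subsection{A criterion for rational approximation}

For a general map the resonant states need not be complete. The following lemma replaces completeness.

\medskip\noindent
\textbf{Lemma 2.} \emph{Let $D$ be entire, with $D(0)=1$ and $\log|D|\le o(\Phi)$. Let $\AAA$ be a Banach space of power series, with continuous coefficients and bounded shift, such that}

(a) \emph{$D(w)(1-w\tau)^{-1}$ is entire, with norm on $\AAA$ at most $e^{o(\Phi(|w|))}$;}

(b) \emph{$\|z^nh\|_\HH\le e^{Kn^a}\|h\|_\AAA$ for $n\ge1$.}

\noindent\emph{Then there are increasing spaces $V_n\subset\HH$, with degrees and poles as in (H1), such that for large $n$ every $y\in\HH$ with $\|\tau^ny\|_\AAA\le K^n$ is within $e^{-n^a}$ of $V_n$.}

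\medskip
\emph{Proof.} Let $r_*=\exp(\Lambda n^{a-1})$, with $\Lambda$ a large constant. By Jensen's formula at radius $r_*^2$, the function $D$ has $o(n)$ zeros in $|z|\le2r_*$, counted with multiplicity. Let $V_n$ consist of the elements of $\HH$ that are the sum of a polynomial of degree less than $2n$ and a proper fraction whose denominator has these zeros.

The minimum modulus theorem \cite{levin} gives an $r\in[r_*,2r_*]$ with
\[
\min_{|w|=r}\log|D(w)|\ge-K\max_{|w|=4er_*}\log|D(w)|\geq-o(n^a).
\]
Define
\[
h=\frac1{2\pi i}\oint_{|w|=r}w^{-n-1}(1-w\tau)^{-1}\tau^ny\,dw .
\]
Then $\|h\|_\AAA\le e^{-(\Lambda-o(1))n^a}$. By (b), $\|z^{2n}h\|_\HH\le e^{-n^a}$ if $\Lambda$ is large enough. The residue at $0$ is $\tau^{2n}y$. The residue at an $m$-fold zero $s$ of $D$ is annihilated by $(1-s\tau)^m$, so it is a proper fraction with denominator $(s-z)^m$. Hence $y-z^{2n}h\in V_n$. $\square$

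\medskip
The required growth estimates come from a standard inequality \cite{gk}. If $U$ is trace class on a Hilbert space and has singular values $\alpha_j$, then $D(w)=\det(1-wU)$ and $D(w)(1-wU)^{-1}$ are entire and bounded by $\prod_j(1+|w|\alpha_j)$. In particular, if $\alpha_j=O(e^{-cj^{1/d}})$, then
\begin{equation}
|D(w)|+\|D(w)(1-wU)^{-1}\|\le\exp[K\log^{d+1}(2+|w|)].
\label{fred}
\end{equation}
The exponent is $o(\Phi)$ when $a<1+1/d$.

\subsection{Analytic expanding circle maps}

Let $T$ be any real-analytic map of $\mathbb R/\mathbb Z$ with $|T'|>1$. Put $L_n=\min|(T^n)'|$ and $\chi=\lim n^{-1}\log L_n>0$. The limit exists because $L_{n+m}\ge L_nL_m$. For $1<a<2$ consider
\begin{equation}
f(x)=\sum_{k\in\mathbb Z}\frac{\xi_k}{w_k}\,e^{2\pi ikx},\qquad w_k=\exp[\log^a(1+|k|)].
\label{f}
\end{equation}
This observable is almost surely $C^\infty$, and its law does not depend on $T$. The space $H$ has norm $\|h\|_H^2=\sum w_k^2|\hat h_k|^2$.

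\medskip\noindent
\textbf{Corollary 1.} \emph{For every such $T$ and $g$, parts (i) and (ii) hold for $R_f$ with $\kappa=\chi^a$. The poles are the reciprocals of the nonzero resonances whose generalized eigenspace is not annihilated by $g$.}

\medskip
We use the following standard facts \cite{expanding}. The map is exact, and $d\mu=\varrho\,dx$ with $\varrho$ positive and analytic. We have $U^nh=\sum_\psi J_\psi\,h\circ\psi$, where $\psi$ runs over the inverse branches of $T^n$ and $J_\psi=|\psi'|\,\varrho\circ\psi/\varrho$. For some $\delta>0$ and $\theta<1$, the branches and weights extend to the strip $|\mathrm{Im}\,x|\le2\delta$. There $|\psi'|\le\theta^n$, the functions $\log|\psi'|$ are uniformly Lipschitz, and $\sum_\psi|J_\psi|\le K$. So for a trigonometric polynomial $h$ of degree $N$, in this strip,
\begin{equation}
|U^nh(x)|\le K\|h\|_\infty\exp\big[2\pi N\min(\theta^n,K/L_n)\,|\mathrm{Im}\,x|\big].
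\label{strip}
\end{equation}

On the Hardy space $\AAA_0$ of $|\mathrm{Im}\,x|<\delta$, the singular values of $U$ decay geometrically, and its nonzero eigenvalues are the resonances. Let $D$ be its Fredholm determinant, and let $\AAA=\{R_h:h\in\AAA_0\}$ with the quotient norm. Equation (\ref{fred}) with $d=1$ gives condition (a) of Lemma 2.

We also need an elementary estimate, obtained by splitting the sum at $|k|=L\log^6L$. As $L\to\infty$,
\begin{equation}
|\hat h_k|\le Ke^{-c\sqrt{|k|/L}}\ \text{ for all }k\quad\Longrightarrow\quad\log\|h\|_H\le(1+o(1))\log^aL .
\label{fourier}
\end{equation}

\emph{Growth.} Let $\|h\|_H\le1$ and write $h=\sum_{n\geq0} h_n$. Here $h_n$ contains the frequencies $L_{n-1}<|k|\le L_n$, and $h_0$ those with $|k|\leq1$. Then $\|h_n\|_\infty\le\exp[-(\kappa-o(1))n^a]$, and $\|U^nh_n\|_{\AAA_0}\le K\|h_n\|_\infty$ by Eq.~(\ref{strip}). Separating the first $n$ terms of $R_{h_n}$ gives, for $|z|=r\ge2$,
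\[
|D(z)R_{h_n}(z)|\le (n+1)r^n\|h_n\|_\infty\,e^{K\log^2r}.
\]
The sum over $n$ yields Eq.~(\ref{growth}). The description of the poles follows from the spectral decomposition of $U$ on $\AAA_0$, which is dense in $H$.

\emph{Monomials.} By exactness, $g=g_0\circ T^{n_0}$ for some $n_0\ge0$ and some $g_0$ that is not a function of $Tx$. Since $g_0\neq(Ug_0)\circ T$, we can choose a trigonometric polynomial $v$ so that $h=v-(Uv)\circ T$ satisfies $\int g_0h\,d\mu=1$. Note that $Uh=0$.

Let $b$ be a compactly supported function of Gevrey class $2$ with $\sum_jb(x+j)=1$. Let $\psi:\mathbb R\to\mathbb R$ invert a lift of $T^n$, chosen so that $\psi([0,1])$ contains a minimum point of $|(T^n)'|$. Let $f_n$ be the periodization of $(bh/J_\psi)\circ\psi^{-1}$. Then $U^nf_n=h$ and $\|f_n\|_{L^1}\le K$.

On a fixed complex neighborhood of the support of $b$, the maps $L_n(\psi-\psi(0))$ are uniformly bounded, with derivatives bounded away from zero. So, before periodization, $f_n$ equals $L_nF_n(L_n(x-\psi(0)))$, where the $F_n$ have uniformly bounded supports and uniform Gevrey bounds. Their Fourier transforms at frequency $t$ are $O(e^{-c\sqrt{|t|}})$. Equation (\ref{fourier}) gives $\log\|f_n\|_H\le(1+o(1))\kappa n^a$.

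The series $R_{f_{n+n_0}}$ is a monic polynomial of degree $n$ with coefficients bounded by $K$. By induction, $\|z^n\|_\HH\le(1+K)^n\max_{j\le n}\|f_{j+n_0}\|_H$. This completes (H2).

\emph{Rational approximation.} For $h\in\AAA_0$, the function $h\circ T^n$ is bounded by $K\|h\|_{\AAA_0}$ on a strip of width $ce^{-Kn}$. Moreover, $z^nR_h-R_{h\circ T^n}$ is a polynomial of degree less than $n$, with coefficients bounded by $K\|h\|_{\AAA_0}$. So Eq.~(\ref{fourier}) and the bound on monomials give condition (b).

Choose $\gamma>1$ with $\theta\gamma^3\le1$, and let $h$ have frequencies in $N<|k|\le\gamma N$. By Eq.~(\ref{strip}), the part of $Uh$ with $|k|>N/\gamma$ has $H$-norm at most $Ke^{-cN}\|h\|_H$. Since $U$ is bounded on $L^2$, the other part has $H$-norm at most
\[
K(w_{N/\gamma}/w_N)\|h\|_H\le K\exp(-c\log^{a-1}N)\,\|h\|_H .
\]
Sum over the blocks $N=\gamma^lL_n$, $l\ge0$. We find that $U$ is bounded on $H$, and that deleting the frequencies $|k|>L_n$ from a unit vector $h$ changes $Uh$ by $O(e^{-cn^{a-1}})$. The truncated function $h'$ satisfies $\|U^{n+1}h'\|_{\AAA_0}\le K$, by Eq.~(\ref{strip}). Lemma 2 applied to $y=R_{Uh'}$ gives (H1), and Corollary 1 is proved.

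\medskip\noindent
\textbf{Corollary 2.} \emph{Suppose also that $|D'(s)|\ge c\exp[-\log^\beta(2+|s|)]$ at every zero of $D$, and let $g$ be an independent copy of $f$. Then almost surely all nonzero resonances are detected and all large orders are clean.}

\medskip
To prove this, let $h_s=sUh_s$ have norm $1$ in $\AAA_0$. For given $g$, the residue of $R_f$ at $s$ has standard deviation at least $c|\int gh_s\,d\mu|$. The function $h_s$ is bounded by $K|s|$ on a fixed wider strip. Half of its norm therefore comes from frequencies $O(\log(2+|s|))$, and $\|\varrho h_s\|_{L^2}\ge(2+|s|)^{-K}$.

The Fourier coefficients of $\varrho h_s$ decay exponentially, uniformly in $s$. So one of them, of frequency $O(\log(2+|s|))$, is at least $(2+|s|)^{-K}$. The Gaussian variable $\int gh_s\,d\mu$ thus has standard deviation at least $(2+|s|)^{-K}$. By the Borel-Cantelli lemma its modulus almost surely exceeds $c(2+|s|)^{-K-1}$ for all $s$, and part (iii) applies.

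For example, an expanding finite Blaschke product whose fixed point in the unit disk has multiplier $\alpha$ has $D(z)=(1-z)\prod_{k\ge1}(1-\alpha^kz)(1-\bar\alpha^kz)$ \cite{bjs}. The hypothesis holds whenever $\alpha\neq0$ and $(\arg\alpha)/\pi$ is Diophantine.

These results cannot hold for all observables. \emph{For every $T$ and $g$ as in Corollary 1, there is a residual set of $f\in C^\infty$ for which the zeros of $q$ accumulate at every point of the plane.} We adapt Wallin's construction \cite{wallin}. Given an open disk $O$ and an integer $p_0$, consider the set of $f$ such that, for some $p\ge p_0$, $q(0)\ne0$ and $q$ has a zero in $O$. This set is open.

To see that it is dense, note that Lemma 2 approximates any trigonometric polynomial, in $H$ and hence in $C^\infty$, by an $f$ with $R_f$ rational. Pick a nonzero $\zeta\in O$ that is not a pole of $R_f$, and a large $n\geq p_0$. For $t\neq0$, the rational function $R_f+tz^n/(1-z/\zeta)$ has a pole at $\zeta$. Its Hankel rank $p\ge n$ is independent of $t$, and at that order $q(0)\neq0$ and $q(\zeta)=0$. Since $\HH$ contains the polynomials, its first $2p$ coefficients are those of $R_{f+th}$ for a fixed $h\in H$. Letting $t\to0$ proves density, and Baire's theorem gives the claim.

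\subsection{Anosov maps and arbitrary analytic observables}

If the observables are prescribed, the randomness can be put into the data. Let $R_0=\sum C_0(n)z^n$ and $\sigma_n=e^{-\kappa n^a}$. With independent standard complex Gaussian variables $\xi_n$ and $\xi'_n$, and any $\varepsilon>0$, define
\begin{equation}
C(n)=C_0(n)+\varepsilon\Big[\sum_{k=0}^n\sigma_k\xi_kC_0(n-k)+\sigma_n\xi'_n\Big].
\label{dither}
\end{equation}
The scheme of order $p$ still uses only the first $2p$ values of $C_0$. Almost surely the perturbation changes neither the poles nor their orders.

\medskip\noindent
\textbf{Corollary 3.} \emph{Let $R_0=N/D$, where $N$ and $D$ are entire, $D(0)=1$ and $\log(|N|+|D|)\le o(\Phi)$. Then the theorem applies to the data (\ref{dither}), with hypothesis (H2).}

\medskip
This covers $C_0(n)=\int f\cdot g\circ T^n\,dx$ for every real-analytic Anosov diffeomorphism of a closed $d$-dimensional manifold and all analytic $f$ and $g$, including autocorrelations. Here $dx$ is an analytic volume, which is the natural measure if $T$ preserves it. Indeed, J\'ez\'equel \cite{jez} constructs a Hilbert space that contains $g$, on which integration against $f$ is continuous, and on which composition with $T$ has singular values $O(e^{-cj^{1/d}})$. By Eq.~(\ref{fred}), any $1<a<1+1/d$ and any $\kappa>0$ may be used.

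For the proof, let $G$ be the Hilbert space with orthonormal basis $(\sigma_nz^n)$. Let $\HH=\{vR_0+v':v,v'\in G\}$, with the quotient norm from $G\oplus G$. Equation (\ref{dither}) is $R_0\in\HH$ plus $\varepsilon$ times the Gaussian signal of $\HH$. Hypothesis (H2) follows at once from $D(vR_0+v')=vN+v'D$.

Put $\Psi(r)=\log[2+\max_{|z|\le r}(|N|+|D|)]$, and let $G'$ be the space of entire functions with norm $\sup|v(z)|e^{-\Psi(|z|)}$. Define $\AAA$ like $\HH$, with $G'$ in place of $G$. Since $\Psi=o(\Phi)$, unit vectors of $G'$ satisfy $|v_k|\le K\sigma_k^3$. Together with $\sigma_{k+n}\ge\sigma_k^2\sigma_n^2$, this gives $G'\subset G$ and condition (b).

Let $\delta_wv=(v(z)-v(w))/(z-w)$, so that $\delta_0=\tau$ and $(1-w\tau)^{-1}=1+w\delta_w$. By the maximum principle, $\delta_w$ has norm at most $2e^{\Psi(|w|+1)}$ on $G'$. Condition (a) then follows from the identity
\[
D(w)\,\delta_w(vR_0+v')=\big[D(w)\delta_wv-v(w)\delta_wD\big]R_0+D(w)\delta_wv'+v(w)\delta_wN .
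\]

At $w=0$ this identity shows that $\tau$ is bounded on $\HH$ and on $\AAA$. It also writes the shift of a unit vector of $\HH$ as $(\tau v_1)R_0+\tau v_2$, with $\|v_i\|_G\le K$. Truncating the $\tau v_i$ below degree $n$ costs at most $K\sigma_{n+1}/\sigma_n\le Ke^{-a\kappa n^{a-1}}$. For the resulting $y$, the series $\tau^ny$ is a combination of $\tau R_0,\dots,\tau^nR_0$ with bounded coefficients. Hence $\|\tau^ny\|_\AAA\le K^n$, and Lemma 2 gives (H1). This proves Corollary 3.

The case $R_0=0$, $D=1$ is a statement about Pad\'e approximation alone. By part (iii), the whole sequence of $[p-1,p]$ approximants to $\sum\xi_ne^{-\kappa n^a}z^n$ almost surely converges uniformly on compact sets.

\section{Summary}
\label{sec6}

The eigenvalue problem that underlies the Pad\'e, memory function and filter diagonalization methods was known to find every resonance of a meromorphic signal, possibly mixed with false ones. We have shown that for Gaussian signals the false ones leave every region $|\lambda|>1/\rho$ with probability tending to one, so that no optimal order has to be selected.

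The result holds for every analytic expanding circle map with the observable (\ref{f}), and for every analytic Anosov diffeomorphism with the data (\ref{dither}). It assumes neither simple resonances nor complete resonant states. In both cases, $2p$ correlation values determine a simple pole with error at most $\exp[-(a+1-o(1))\kappa p^a]$.

The theorem concerns exactly known correlations and complex Gaussian randomness. It does not cover sampling errors of fixed size, or systems without uniform hyperbolicity such as the standard map. Almost sure convergence has been proved only under the condition in part (iii), and we do not know whether that condition can be dropped.

\end{document}
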